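\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{EXA}[THM]{Example}
\newtheorem{DEF}[THM]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}

\begin{document}

\title[Monotonicity by commutation]{Monotonicity for random walks in
2-valued random environments, by commutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Holmes and Salisbury that the
velocity of a random walk in a 2-valued i.i.d.~environment on $\Z^d$ is
monotone in the density of either value. The proof consists of an induction
on the number of steps, using the fact that two convolution operators
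commute, followed by bounded convergence. It needs no coupling of the walks,
no law of large numbers and no ellipticity. The same induction also leads to
the pathwise form of their theorem.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns random walks in random environments (RWRE) built from two
kinds of site. The following model from \cite{HS} shows what is at issue.

\begin{EXA}[The orthant model]
\label{exa:orthant}
Declare the sites of $\Z^2$ to be of type 1 with probability $p$ and of type
2 otherwise, independently. A walker at a site of type 1 tosses a fair coin
to decide between $\uparrow$ and $\rightarrow$. At a site of type 2 the coin
decides between $\downarrow$ and $\leftarrow$.
\end{EXA}

Raising $p$ ought to push the walker towards the north-east. The difficulty
is that altering even one site sends the walker into a different part of the
environment, which might be less favourable. For this model our argument
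shows that:
\begin{itemize}
\item[(i)] in any fixed environment, converting sites from type 2 to type 1
cannot decrease either coordinate of the mean position at any time,
\item[(ii)] consequently both coordinates of the velocity are non-decreasing
in $p$.
\end{itemize}

Holmes and Salisbury \cite[Theorem 1.7]{HS} proved monotonicity of the
velocity for every 2-valued model, and showed that it can fail when there
are three values. Their proof has three stages. They construct the walks for
all $p$ from two common sequences of steps, one for each type of site. They
show that under this coupling the number of type 1 steps is monotone in $p$.
Finally they convert numbers of steps into positions, by the law of large
numbers along random indices. Their recent paper \cite{HS26} develops the
same coupling to prove that the velocity is deterministic. Holmes and Sun
\cite{HSun} use the lace expansion to obtain strict monotonicity for certain
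models with a sufficiently transient non-random component. The coupling is
the only earlier proof of the general theorem that we know of.

We replace all three stages with one observation. If a type 1 step is at
least as good as a type 2 step for some payoff function, then this remains
true when the payoff is collected one step later, whatever the environment.
The reason is that the two kinds of step commute.

The general scheme is classical. Comparing two Markov chains through a class
of functions preserved by one of them is the method of stochastically
monotone chains \cite{Daley,OBrien}, and propagating an inequality for a
value function by induction is standard in dynamic programming \cite{Koole}.
Exchanging the order of two actions is familiar from scheduling \cite{BVW}.
Commutativity is also implicit in the coupling of \cite{HS}, where the
position depends only on how many steps of each type have been used. Our
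contribution is the choice of the preserved class, and the resulting proof.

Section \ref{sec:model} sets up the model and states the results. Section
\ref{sec:commute} contains the whole proof of the monotonicity theorem.
Section \ref{sec:path} is a supplement, in which we derive the additional
pathwise statements of \cite[Theorem 4.1]{HS}.

\subsection{The model}
\label{sec:model}
Let $o$ be the origin of $\Z^d$ and $\mc{E}=\{\pm e_1,\dots,\pm e_d\}$. Fix
two probability measures $\gamma^1,\gamma^2$ on $\mc{E}$, which may vanish on
some steps, and denote their means by
\[
u_i=\sum_{e\in\mc{E}}\gamma^i(e)\,e,\qquad i=1,2.
\]
For $A\subset\Z^d$, let $\mP_A$ be the law of the Markov chain
$(X_n)_{n\ge0}$ with $X_0=o$ whose step from $x$ has law $\gamma^1$ if
$x\in A$ and law $\gamma^2$ if $x\notin A$. Write $\mE_A$ for the
corresponding expectation.

\begin{DEF}
\label{def:model}
Let $U=(U_x)_{x\in\Z^d}$ be independent and uniform on $[0,1)$, and for
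$p\in[0,1]$ put $A_p=\{x:U_x<p\}$. The \emph{2-valued RWRE} with parameter
$p$ has the annealed law $P_p$ obtained by averaging $\mP_{A_p}$ over $U$.
Its expectation is denoted by $E_p$.
\end{DEF}

The theorem to be proved is the following.

\begin{THM}[Holmes and Salisbury]
\label{thm:main}
Suppose that for each $p$ there is a vector $v[p]$ with
$P_p(n^{-1}X_n\to v[p])=1$. Then $v[p]\cdot\ell$ is non-decreasing in $p$
for every $\ell\in\R^d$ with $(u_1-u_2)\cdot\ell\ge0$. In particular, every
coordinate of $v[p]$ is a monotone function of $p$.
\end{THM}

By \cite[Theorem 1]{HS26} such a vector $v[p]$ always exists, though we will
not use this. We deduce Theorem \ref{thm:main} from an inequality at a fixed
time, in a fixed environment.

\begin{THM}
\label{thm:quenched}
If $A\subset B\subset\Z^d$ and $(u_1-u_2)\cdot\ell\ge0$, then
$\mE_A[X_n\cdot\ell]\le\mE_B[X_n\cdot\ell]$ for all $n\ge0$.
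\end{THM}

\section{Properties obtained by commutation}
\label{sec:commute}
Let $K_1,K_2$ be Markov kernels on a countable set $\mc{S}$, with finitely
many transitions from each point. They act on all functions
$g:\mc{S}\to\R$, and preserve pointwise inequalities. For $A\subset\mc{S}$,
let $K_A$ be the kernel given by
\[
K_Ag=K_1g\ \text{ on }A,\qquad K_Ag=K_2g\ \text{ off }A.
\]

\begin{LEM}
\label{lem:key}
Assume that $K_1K_2=K_2K_1$. If $K_2f\le K_1f$ and $A\subset B$, then
$K_A^nf\le K_B^nf$ for all $n\ge0$.
\end{LEM}

\begin{proof}
Call $g$ \emph{good} if $K_2g\le K_1g$. For good $g$, the definition of
$K_A$ and $K_B$ gives
\begin{equation}
\label{e:sandwich}
K_2g\le K_Ag\le K_Bg\le K_1g,
\end{equation}
and hence
\begin{equation}
\label{e:swap}
K_2(K_Ag)\le K_2K_1g=K_1K_2g\le K_1(K_Ag).
\end{equation}
So $K_Ag$ is good, and therefore $K_A^nf$ is good for every $n$. By
\eqref{e:sandwich} and induction on $n$,
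\[
K_A^{n+1}f\le K_B(K_A^nf)\le K_B^{n+1}f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
On $\mc{S}=\Z^d$ take $K_ig(x)=\sum_e\gamma^i(e)g(x+e)$ and
$f(x)=x\cdot\ell$. These kernels commute because addition in $\Z^d$ does,
and $K_1f-K_2f=(u_1-u_2)\cdot\ell\ge0$. Since
$\mE_A[X_n\cdot\ell]=K_A^nf(o)$, Lemma \ref{lem:key} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $p<p'$ then $A_p\subset A_{p'}$, so averaging Theorem
\ref{thm:quenched} over $U$ gives
$E_p[X_n\cdot\ell]\le E_{p'}[X_n\cdot\ell]$. Divide by $n$. As $|X_n|\le n$,
bounded convergence yields $v[p]\cdot\ell\le v[p']\cdot\ell$. For the $k$th
coordinate, take $\ell=e_k$ or $\ell=-e_k$.
\end{proof}

The restriction to two values enters only through \eqref{e:sandwich}. Those
inequalities persist for mixtures $a_x\gamma^1+(1-a_x)\gamma^2$ with
$a_x\in[0,1]$, when $A\subset B$ is replaced by $a_x\le b_x$ for all $x$. So
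Theorem \ref{thm:quenched} holds for these environments too, with the same
proof. For a general third value there is no reason for \eqref{e:sandwich}
to hold, in keeping with the counterexamples in \cite[Section 4.1]{HS}.

\section{Pathwise properties}
\label{sec:path}
Theorem \ref{thm:main} is now proved. Holmes and Salisbury also give a
version of it that describes a coupling \cite[Theorem 4.1]{HS}, and we
include this for completeness. The coupling is theirs, written in the
lattice form of \cite{HS26}, and the deductions of (ii) and (iv) below
follow those papers. Part (i) is a special case of Lemma \ref{lem:key}. For
(iii) we give a different and shorter argument.

Let $(Y^1_k)_{k\ge1}$ and $(Y^2_k)_{k\ge1}$ be i.i.d.~sequences with laws
$\gamma^1$ and $\gamma^2$, independent of each other and of $U$. Write $\mP$
for the joint law and $S^1_k,S^2_k$ for the partial sums, and set
$\Phi(i,j)=S^1_i+S^2_j$ for $(i,j)\in\Z_+^2$. Let $(I_n[p],J_n[p])$ be the
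path that starts at $(0,0)$ and moves from $(i,j)$ to $(i+1,j)$ if
$\Phi(i,j)\in A_p$, and to $(i,j+1)$ otherwise. Put
\[
X_n[p]=\Phi(I_n[p],J_n[p]).
\]
Whether the path reaches $(i,j)$, and the history of $X[p]$ until it does,
are determined by $U$, $(Y^1_k)_{k\le i}$ and $(Y^2_k)_{k\le j}$. The next
step of $X[p]$ is $Y^1_{i+1}$ at a site of $A_p$ and $Y^2_{j+1}$ elsewhere,
and both are independent of these variables. Thus, given $U$, the walk
$X[p]$ has law $\mP_{A_p}$. Note that $I_n[p]$ counts its visits to $A_p$
before time $n$.

\begin{THM}[Holmes and Salisbury]
\label{thm:path}
Let $0\le p<p'\le1$ and $\Delta_n=X_n[p']-X_n[p]$. Almost surely:
\begin{itemize}
\item[(i)] $I_n[p']\ge I_n[p]$ for all $n$,
\item[(ii)] if $e\in\mc{E}$ and $\gamma^1(-e)=\gamma^2(e)=0$, then
$\Delta_n\cdot e\ge0$ for all $n$,
\item[(iii)] if $(u_1-u_2)\cdot\ell>0$, then $\Delta_n\cdot\ell\ge0$ for
infinitely many $n$,
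\item[(iv)] if $(u_1-u_2)\cdot\ell\ge0$, then
$\liminf_n n^{-1}\Delta_n\cdot\ell\ge0$.
\end{itemize}
\end{THM}
Part (iv), applied to $\pm\ell$, orders the limiting velocities of the two
walks whenever they exist, even if they are random.

\begin{proof}
For (i), fix the realisation and apply Lemma \ref{lem:key} on
$\mc{S}=\Z_+^2$, with
\[
K_1g(i,j)=g(i+1,j),\qquad K_2g(i,j)=g(i,j+1),\qquad f(i,j)=i,
\]
and with $A=\Phi^{-1}(A_p)$, $B=\Phi^{-1}(A_{p'})$. Then
$K_A^nf(0,0)=I_n[p]$ and $K_B^nf(0,0)=I_n[p']$.

Writing $(i,j)=(I_n[p],J_n[p])$ and $m=I_n[p']-I_n[p]\ge0$, we have
\begin{equation}
\label{e:diff}
\Delta_n=(S^1_{i+m}-S^1_i)-(S^2_j-S^2_{j-m}).
\end{equation}
This proves (ii), where $Y^1_k\cdot e\ge0\ge Y^2_k\cdot e$ for all $k$. By
the strong law, $\max_{k\le n}|S^r_k-ku_r|=o(n)$ for $r=1,2$. Hence
$\Delta_n=m(u_1-u_2)+o(n)$, which proves (iv).

For (iii), we first check that $J_n[q]\to\infty$ a.s.~when $q<1$. If
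$J_n[q]$ is bounded, then for some $(i,j)$ the set $\{\Phi(k,j):k\ge i\}$
lies in $A_q$. For fixed $(i,j)$ this set is independent of $U$, and it is
a.s.~infinite because $Y^1$ contains arbitrarily long constant runs. So it
lies in $A_q$ with probability 0. Symmetrically, $I_n[q]\to\infty$ a.s.~when
$q>0$.

Choose $c$ with $u_2\cdot\ell<c<u_1\cdot\ell$. The random walks
$R^1_k=S^1_k\cdot\ell-ck$ and $R^2_k=ck-S^2_k\cdot\ell$ both drift to
$+\infty$, and \eqref{e:diff} becomes
\begin{equation}
\label{e:brackets}
\Delta_n\cdot\ell=(R^1_{i+m}-R^1_i)+(R^2_j-R^2_{j-m}).
\end{equation}
Let $j_1<j_2<\cdots$ be the times at which $R^2$ reaches a new maximum. Let
$n_r$ be the first $n$ with $J_n[p]=j_r$, which is finite as $p<1$, and let
$\sigma_r=I_{n_r}[p]$. At each time $n_r$ the second bracket in
\eqref{e:brackets} is non-negative. If $p=0$ then $i=0$ and
$m=I_{n_r}[p']\to\infty$, so the first bracket tends to $+\infty$ and we are
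done. If $p>0$, it suffices to show that infinitely many of the events
\[
D_r=\{R^1_{\sigma_r+k}\ge R^1_{\sigma_r}\text{ for all }k\ge0\}
\]
occur. The $\sigma_r$ are stopping times for the filtration
$\mc{F}_k=\sigma(U,Y^2,Y^1_1,\dots,Y^1_k)$, and they increase to $\infty$.
Therefore
\[
\mP(D_r\mid\mc{F}_{\sigma_r})=\varepsilon:=\mP(R^1_k\ge0\text{ for all }k).
\]
Here $\varepsilon>0$, since otherwise $R^1$ would a.s.~fail to attain a
minimum. For $r\ge s$ we thus have
$\mP(\bigcup_{t\ge s}D_t\mid\mc{F}_{\sigma_r})\ge\varepsilon$. As
$r\to\infty$, L\'evy's 0-1 law shows that the left side converges a.s.~to
the indicator of $\bigcup_{t\ge s}D_t$. This event therefore has probability
1 for every $s$, as required.
\end{proof}

\end{document}
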